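# A Short Proof of the Sparsification Lower Bound for Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen proved that $n$-vertex instances of Treewidth cannot be compressed in polynomial time to $O(n^{2-\epsilon})$ bits, for any $\epsilon>0$, unless NP $\subseteq$ coNP/poly. We give a short new proof. Its core is a transformation of an $n$-vertex graph $G$ into a graph on $3n$ vertices whose treewidth is $2n-\alpha(G)$, up to an additive error of one, where $\alpha$ is the independence number. This lets us compose instances at the level of Independent Set, where no selection gadgets are needed. Besides the cross-composition framework, the proof uses only the NP-hardness of 3-SAT and the Helly property of subtrees. A separate argument recovers the same bound for Pathwidth and for cobipartite graphs.

## 1 Introduction

A graph on $n$ vertices can be written down in $O(n^2)$ bits. A *sparsification* for a graph problem is a polynomial-time algorithm that replaces each instance by an equivalent one with a substantially shorter description. Dell and van Melkebeek [9] developed the tools for ruling out such algorithms. They showed, for example, that Vertex Cover cannot be compressed to $O(n^{2-\epsilon})$ bits unless NP $\subseteq$ coNP/poly.

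Jansen [11] established the same bound for Treewidth. His proof starts from a restricted elimination problem on cobipartite graphs, whose hardness comes from Cutwidth on subcubic graphs through the reduction of Arnborg et al. [1]. Many instances of this problem are merged into one cobipartite graph with three kinds of auxiliary vertices. Most of the work goes into rearranging an arbitrary low-cost elimination order of this graph into a canonical one that singles out one input, and into computing the cost of canonical orders.

**Our results.** We reprove Jansen's lower bound by separating two tasks that his construction performs at once: selecting one of many inputs, and encoding a hard problem by treewidth. Selection is easy for Independent Set. For the encoding, we take three copies of the vertex set of a graph $G$ and make each a clique. We place the edges of $G$ between the first two copies and match both of them to the third. The resulting graph $G^*$ has only $3n$ vertices, however dense $G$ is, and
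$$2n-\alpha(G)-1\;\le\;\mathrm{tw}(G^*)\;\le\;2n-\alpha(G).$$
One explicit tree decomposition proves the upper bound, and a count in a single bag proves the lower bound. Section 3 contains the complete proof of the theorem.

Jansen's graphs are cobipartite, so his bound carries over to Pathwidth as a corollary. Our graph $G^*$ need not be cobipartite, and we recover that corollary by an independent argument in Section 4. We do not revisit the kernel for the vertex cover parameterization that is also given in [11].

**Related work.** The closest earlier work is Bonnet's reduction from 3-SAT to Treewidth [4]. From it we take the use of three cliques, the claw-shaped decompositions, and the observation that some bag covers all edges between the cliques. Bonnet, Neuen and Sokołowski [6] use a related idea for treedepth. Bonnet's reduction creates vertices for every clause. As a formula with $m$ clauses fits in $O(m\log m)$ bits, it does not yield a quadratic sparsification bound. What we add is a construction that encodes each constraint by edges alone. Its vertex gadget is the degree-two folding rule for Vertex Cover [7], run backwards. Our selection step is the table layout of Dell and Marx [8], also used in [11], applied to a variant of Karp's reduction from Satisfiability to Clique [12].

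A simplified NP-hardness proof for Treewidth appears in [2], and constant-factor inapproximability on cubic graphs in [5]. Neither paper concerns sparsification.

## 2 Preliminaries

**Parameterized complexity and kernels.** We write $[r]=\{1,\dots,r\}$. A parameterized problem is a set $\mathcal Q\subseteq\Sigma^*\times\mathbb N$. A *generalized kernel* of size $f$ for $\mathcal Q$ maps each instance $(x,k)$, in time polynomial in $|x|+k$, to an instance $(x',k')$ of some fixed parameterized problem. The output must have the same answer and satisfy $|x'|,k'\le f(k)$.

**Cross-composition.** An equivalence relation on $\Sigma^*$ is *polynomial* if it can be decided in polynomial time and splits the strings of length at most $\ell$ into $\ell^{O(1)}$ classes. An *OR-cross-composition of cost $f(t)$* of a language $L$ into $\mathcal Q$ is a polynomial-time algorithm with the following behavior. It receives $t$ strings of length at most $\ell$ from one class of a fixed polynomial equivalence relation. It outputs an instance with parameter at most $f(t)\cdot \ell^{O(1)}$ that belongs to $\mathcal Q$ if and only if some input belongs to $L$.

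We use the same general framework as [11].

**Theorem 1** ([3, Theorem 6], building on [9]). *Let $d,\epsilon>0$. Suppose that an NP-hard language has an OR-cross-composition of cost $O(t^{1/d})$ into $\mathcal Q$. If $\mathcal Q$ has a generalized kernel of size $O(k^{d-\epsilon})$, or a polynomial-time compression of that size into any language, then* NP $\subseteq$ coNP/poly.

**Graphs.** Graphs are finite, simple and undirected. We write $\alpha(G)$ for the maximum size of an independent set in $G$. A graph is *cobipartite* if its vertex set can be partitioned into two cliques.

**Treewidth and pathwidth.** A *tree decomposition* of $G$ assigns a *bag* of vertices to each node of a tree, subject to two conditions. The nodes whose bags contain a given vertex form a nonempty subtree, and every edge lies within some bag. The treewidth $\mathrm{tw}(G)$ is the minimum, over all tree decompositions, of the largest bag size minus one. The pathwidth $\mathrm{pw}(G)$ is defined in the same way with paths instead of trees, so $\mathrm{tw}(G)\le\mathrm{pw}(G)$.

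Pairwise intersecting subtrees of a tree have a common node (the *Helly property*). In particular, every clique lies within some bag.

## 3 Sparsification Lower Bound for Treewidth

We state the result for the following parameterized problem.

> $n$-Treewidth
> **Input:** A graph $G$ and an integer $k$.
> **Parameter:** $n=|V(G)|$.
> **Question:** Is $\mathrm{tw}(G)\le k$?

**Theorem 2** (Jansen [11]). *Unless* NP $\subseteq$ coNP/poly*, there is no $\epsilon>0$ for which $n$-Treewidth has a generalized kernel of size $O(n^{2-\epsilon})$, or a compression of that size into any language.*

Section 3.1 packs many formulas into one instance of Independent Set. Section 3.2 defines the graph $G^*$, Section 3.3 bounds its treewidth, and Section 3.4 combines the two steps.

### 3.1 The Source Problem

We compose from 3-SAT, where a clause is a list of three literals, possibly with repetitions. Two formulas are equivalent if they have the same number of variables and the same number of clauses. Malformed strings form one further class, on which we output a fixed no-instance. This is a polynomial equivalence relation.

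Consider $t$ formulas, each with $m\ge1$ clauses over the variables $x_1,\dots,x_s$. Put $r=\lceil\sqrt t\,\rceil$. After repeating some formulas, we can index them as $\varphi_{i,j}$ with $i,j\in[r]$.

Define a graph $H$ with a *clause vertex* $(i,q,p)$ for each $i\in[r]$, $q\in[m]$ and $p\in[3]$, and a *literal vertex* $(j,\lambda)$ for each $j\in[r]$ and each of the $2s$ literals $\lambda$. Its edges are as follows.

1. Distinct clause vertices $(i,q,p)$ and $(i',q',p')$ are adjacent if $i\ne i'$ or $q=q'$.
2. Literal vertices $(j,\lambda)$ and $(j',\lambda')$ are adjacent if $j\neq j'$ or $\lambda'=\neg\lambda$.
3. The vertices $(i,q,p)$ and $(j,\lambda)$ are adjacent if the $p$-th literal of the $q$-th clause of $\varphi_{i,j}$ is $\neg\lambda$.

The graph $H$ has $r(3m+2s)$ vertices.

**Lemma 1.** *$\alpha(H)\ge m+s$ if and only if some $\varphi_{i,j}$ is satisfiable.*

*Proof.* By rule 1, the clause vertices of an independent set share one index $i$ and have distinct values of $q$, so there are at most $m$ of them. By rule 2, its literal vertices share one index $j$ and contain no complementary literals, so there are at most $s$ of them.

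An independent set of size $m+s$ therefore amounts to a pair $(i,j)$, one position in every clause, and a truth assignment. Rule 3 requires exactly that no chosen position of $\varphi_{i,j}$ holds a false literal. Such a choice exists if and only if some $\varphi_{i,j}$ is satisfiable. ∎

### 3.2 The Construction

Let $G$ be any graph, with vertex set $V$ of size $n\geq1$. The graph $G^*$ has three vertices $a_v,b_v,c_v$ for each $v\in V$, and the following edges.

1. Each of the sets $A=\{a_v:v\in V\}$, $B=\{b_v:v\in V\}$ and $C=\{c_v:v\in V\}$ is a clique.
2. For each $v\in V$ there are edges $a_vc_v$ and $b_vc_v$.
3. For each $uv\in E(G)$ there are edges $a_ub_v$ and $a_vb_u$.

We call the edges of the last two kinds *cross edges*.

**Intuition.** The three cliques pull a tree decomposition in three directions, and the bag where these directions meet must cover every cross edge. It can cover the path $a_vc_vb_v$ with the single vertex $c_v$, and otherwise needs two vertices. The edges between $A$ and $B$ allow the cheaper option only on an independent set of $G$. Conversely, from a bag of this form one can reach each clique by exchanging one vertex at a time.

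### 3.3 Properties of the Constructed Instance

**Lemma 2.** $\mathrm{tw}(G^*)\ge 2n-\alpha(G)-1$.

*Proof.* In any tree decomposition of $G^*$, choose three nodes whose bags contain $A$, $B$ and $C$, respectively. The three paths joining these nodes in pairs have a common node. Let $X$ be its bag.

The set $X$ contains an endpoint of every cross edge. Indeed, the nodes whose bags meet such an edge form a subtree. This subtree contains two of the three chosen nodes, and hence the path between them.

Let $I=\{v\in V: a_v\notin X\text{ and }b_v\notin X\}$. Then $I$ is independent in $G$, because an edge $uv$ inside $I$ would leave $a_ub_v$ uncovered. For each $v$, the bag $X$ contains $c_v$ or both of $a_v,b_v$. So it contains one vertex of $\{a_v,b_v,c_v\}$ if $v\in I$, and at least two otherwise. Thus $|X|\ge 2n-|I|\ge 2n-\alpha(G)$. ∎

**Lemma 3.** $\mathrm{tw}(G^*)\le 2n-\alpha(G)$.

*Proof.* Let $I$ be a maximum independent set of $G$, and put $U=V\setminus I$. Start with a central bag
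$$X=\{a_v,b_v:v\in U\}\cup\{c_v:v\in I\},$$
of size $2n-\alpha(G)$. Grow three paths from it, creating a new bag at each addition or removal.

1. For each $v\in I$ in turn, add $a_v$ and then remove $c_v$. This path ends in $A\cup\{b_v:v\in U\}$.
2. For each $v\in I$ in turn, add $b_v$ and then remove $c_v$. This path ends in $B\cup\{a_v:v\in U\}$.
3. For each $v\in U$ in turn, add $c_v$ and then remove $a_v$. This path ends in $C\cup\{b_v:v\in U\}$.

Every bag has at most $|X|+1$ vertices. No vertex of $X$ is ever added, and each other vertex is added on exactly one path and never removed. So the bags containing any given vertex form a nonempty subtree.

It remains to check the edges. The three cliques lie in the three end bags. An edge $a_ub_v$ has $u\in U$ or $v\in U$, so it lies in the end bag of path 1 or path 2. For $v\in I$, the edges $a_vc_v$ and $b_vc_v$ lie in the bags where $a_v$ and $b_v$ are added. For $v\in U$, both lie in the bag where $c_v$ is added. ∎

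### 3.4 Proof of Theorem 2

Given $t$ equivalent formulas, build the graph $H$ of Section 3.1. To absorb the difference of one between Lemmas 2 and 3, let $G$ consist of two disjoint copies of $H$. Put $n=|V(G)|$ and output $G^*$ together with
$$k=2n-2(m+s).$$

If some formula is satisfiable, then $\alpha(G)\ge2(m+s)$ by Lemma 1, and Lemma 3 gives $\mathrm{tw}(G^*)\le k$. Otherwise $\alpha(G)\le 2(m+s)-2$, and Lemma 2 gives $\mathrm{tw}(G^*)\ge k+1$.

The construction takes polynomial time, and $G^*$ has $6r(3m+2s)=O(\sqrt t\,(m+s))$ vertices. It is therefore an OR-cross-composition of 3-SAT into $n$-Treewidth of cost $O(\sqrt t)$. Theorem 1 with $d=2$ completes the proof. ∎

## 4 Sparsification Lower Bound for Pathwidth

This section is not needed for Theorem 2. It recovers the corollary in [11] for $n$-Pathwidth, the problem obtained by replacing $\mathrm{tw}$ with $\mathrm{pw}$.

**Theorem 3** (Jansen [11]). *The conclusion of Theorem 2 holds for both $n$-Treewidth and $n$-Pathwidth, even on cobipartite graphs.*

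We use the known description of decompositions of cobipartite graphs (cf. [1, 2]) and include its proof. Let $F$ be a graph partitioned into nonempty cliques $A$ and $B$, in which every vertex of $B$ has a neighbor in $A$. For an order $u_1,\dots,u_{|A|}$ of $A$, put
$$X_k=\{u_k,\dots,u_{|A|}\}\cup\{y\in B: y\text{ is adjacent to one of }u_1,\dots,u_k\}.$$

**Lemma 4.** *For every order of $A$, the sets $X_k$ form a path decomposition of $F$. For every tree decomposition of $F$, there is an order of $A$ such that each $X_k$ lies within a bag.*

*Proof.* Each vertex occurs in consecutive sets $X_k$. The first set contains $A$, the last contains $B$, and $X_k$ contains all edges from $u_k$ to $B$. This proves the first claim.

For the second, take the path from a node whose bag contains $A$ to a node whose bag contains $B$. Each vertex of $A$ occupies an initial segment of this path, and each vertex of $B$ a final segment. By the Helly property, the segments of adjacent vertices overlap. Order $A$ by nondecreasing segment length. Then the bag at the end of the segment of $u_k$ contains $X_k$. ∎

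The next reduction makes the bag size a quadratic function that peaks halfway through the order, much as in Gavril's reduction to Cutwidth [10]. At the peak, the order determines a truth assignment.

**Lemma 5.** *Fix $h\ge2$. Given a CNF formula $\varphi$ with $s\ge h$ variables and at most $2h$ literals per clause, one can compute in polynomial time a cobipartite graph $F$ on $O(s^{h+2})$ vertices and an integer $w$ with the following property. If $\varphi$ is satisfiable then $\mathrm{pw}(F)\le w$, and otherwise $\mathrm{tw}(F)>w$.*

*Proof.* Add the clause $x\vee\neg x$ for every variable $x$, and view clauses as sets of literals. For a set $P$ of literals, let $\neg P$ be the set of their negations. Let $Z$ consist of the $2s$ literals and one extra element $*$. Put
$$M=2\binom sh,\qquad \tau=(3s^2+1)M.$$
The graph $F$ consists of two cliques, whose vertices are labeled by subsets of $Z$.

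- The clique $A$ has a *block* of $2sM$ vertices labeled $\{z\}$ for each $z\in Z$. It also has a *test vertex* $a_P$ labeled $P$ for each set $P$ of $h$ literals.
- The clique $B$ has $M$ *pair vertices* labeled $\{z,z'\}$ for each ordered pair $(z,z')\in Z^2$. It also has a test vertex $b_Q$ labeled $Q$ for each set $Q$ of $h$ literals.

Join a vertex of $A$ to a vertex of $B$ if their labels intersect. In addition, join $a_P$ to $b_Q$ if $(\neg P)\cup Q$ contains a clause. The graph has $O(s^{h+2})$ vertices. Put $w=|V(F)|-\tau-1$. By Lemma 4, it suffices to show that $\varphi$ is satisfiable if and only if $A$ has an order in which every $X_k$ misses at least $\tau$ vertices of $F$.

($\Rightarrow$) Let $L$ and $R$ be the sets of true and false literals of a satisfying assignment. List $Z$ as $z_0,\dots,z_{2s}$, with $L$ first, then $z_s=*$, and then $R$. Order $A$ as follows: the blocks of $z_0,\dots,z_{s-1}$; the vertices $a_P$ with $P\subseteq L$; the blocks of $z_s,\dots,z_{2s}$; the remaining test vertices.

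If $u_k$ is in the block of $z_i$, then $X_k$ misses the $i$ earlier blocks and all pair vertices labeled within $\{z_{i+1},\dots,z_{2s}\}$. These number
$$2sMi+M(2s-i)^2=\bigl(3s^2+(s-i)^2\bigr)M,$$
which is at least $\tau$ unless $i=s$. For $i=s$, the set $X_k$ also misses the $M$ test vertices $a_P$ and $b_Q$ with $P\subseteq L$ and $Q\subseteq R$. This is because $(\neg P)\cup Q\subseteq R$ contains no clause. The total is then $\tau$.

If $u_k=a_P$ with $P\subseteq L$, then $X_k$ misses $s$ blocks and $M(s+1)^2$ pair vertices, which is at least $\tau$ in total. If $u_k$ is a later test vertex, then $X_k$ misses all $2s(2s+1)M\ge\tau$ block vertices.

($\Leftarrow$) Take the least $k$ such that the labels of $u_1,\dots,u_k$ cover more than $s$ elements of $Z$. Let $L$ be the union of the labels of $u_1,\dots,u_{k-1}$. Let $R$ be the set of elements of $Z$ in none of the labels of $u_1,\dots,u_k$. Then $L$ and $R$ are disjoint, and each has size at most $s$.

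A vertex of $A$ missed by $X_k$ is labeled within $L$, and at most $2s^2M+\binom sh$ vertices of $A$ are so labeled. A vertex of $B$ missed by $X_k$ is labeled within $R$, and at most $s^2M+\binom sh$ vertices of $B$ are so labeled. These bounds sum to $\tau$, so both are tight. Hence $L$ and $R$ each consist of $s$ literals, and $X_k$ misses every $a_P$ with $P\subseteq L$ and every $b_Q$ with $Q\subseteq R$. By the definition of $X_k$, no such $a_P$ is adjacent to such a $b_Q$. So none of the corresponding sets $(\neg P)\cup Q$ contains a clause.

Since $h\ge2$, the added clauses show that $R$ has no complementary literals. Thus $R$ has one literal of each variable, and $\neg L=R$. Every subset of $R$ of size at most $2h$ now lies in one of the sets $(\neg P)\cup Q$. So $R$ contains no clause, and making the literals of $L$ true satisfies $\varphi$. ∎

*Proof of Theorem 3.* Given $\epsilon>0$, fix $h\ge3$ so large that $g=2h-3$ and $d=g/(h+2)$ satisfy $d>2-\epsilon$. Consider $t$ equivalent 3-CNF formulas on $s$ variables. After repeating some, index them by $[r]^g$, where $r=\lceil t^{1/g}\rceil$. We combine them into one formula using selector variables $y_{j,i}$ for $j\in[g]$ and $i\in[r]$.

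- For each $j$, take the clause $y_{j,1}\vee\dots\vee y_{j,r}$. Split it in the standard way into clauses of at most three literals, using at most $r$ new variables.
- For each clause $D$ of the formula indexed by $(i_1,\dots,i_g)$, take the clause $D\vee\neg y_{1,i_1}\vee\dots\vee\neg y_{g,i_g}$.

A satisfying assignment makes some $y_{j,i_j}$ true for every $j$, and hence satisfies the input indexed by $(i_1,\dots,i_g)$. Conversely, if that input is satisfiable, we can satisfy the combined formula by making exactly these selectors true.

The combined formula has at most $g+3=2h$ literals per clause, and between $h$ and $s+2gr$ variables. Lemma 5 turns it into a cobipartite graph on $O((s+r)^{h+2})=O(t^{1/d}s^{h+2})$ vertices. This is an OR-cross-composition of cost $O(t^{1/d})$ into both problems. As $2-\epsilon<d$, Theorem 1 applies. ∎

## 5 Conclusion

The sparsification lower bound for Treewidth follows from a reduction from Independent Set that multiplies the number of vertices by a constant. With two copies of the input graph, Lemmas 2 and 3 also give a short proof that Treewidth is NP-hard.

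Our argument for Pathwidth is less economical, since it loses a polynomial factor that becomes negligible only for long clauses. Is there a reduction from Independent Set to Pathwidth that increases the number of vertices by only a constant factor?
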